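\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Iterated Sumsets and Unique Multiset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75, 11B13, 05D05}
\keywords{iterated sumset, unique multiset sum, minimum modulus, set-pair inequality, sunflower}

\begin{abstract}
An $n$-element subset $A$ of a finite abelian group $G$ has unique multiset sums if no other multiset of $n$ elements from $A$ has the same sum as $A$. Fonollosa conjectured that this forces $|G|\geq 2^n-2^{\lfloor\log_2 n\rfloor}$ when $G$ is cyclic. Genkin conjectured the same bound whenever the Sylow $2$-subgroup is cyclic, the bound $2^n-1$ when $|G|$ is odd, and the bound $3\cdot 2^{n-2}$ for every group other than $(\Z/2\Z)^{n-1}$. The best known lower bound in each case was $(1+o(1))2^{n-1}$. We prove the last conjecture for all $n$, and the other three for all sufficiently large $n$. Those three follow from a structure theorem: if $|G|\leq 1.005\cdot 2^n$, and either $\exp(G)$ is large, or $n$ is large and the Sylow $2$-subgroup is cyclic, then $A$ can be translated so that $A\cup\{0\}$ is closed under doubling. We also determine exactly which groups occur under these hypotheses.
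\end{abstract}

\maketitle

\section{Notation and Overview}

Throughout, $G$ is a finite abelian group, $\exp(G)$ is its exponent, and $C_m$ is a cyclic group of order $m$. Intervals $[a,b]$ consist of integers. For $A\subseteq G$, we write $\la A\ra$ for the subgroup generated by $A$, and $mA$ for the set of all sums of $m$ not necessarily distinct elements of $A$, with $0A=\{0\}$.

A set $A=\{a_1,\ldots,a_n\}\subseteq G$ of size $n$ has \emph{unique multiset sums}, or is a \emph{UMS set}, if the only solution of
$$k_1a_1+\ldots+k_na_n=a_1+\ldots+a_n,\qquad k_1+\ldots+k_n=n$$
in nonnegative integers is $k_1=\ldots=k_n=1$. Thus the sum of $A$ has only one expression, up to order, in the iterated sumset $nA$. The property passes to translates and to subsets. We call distinct $a,b\in A$ \emph{twins} if $2a=2b$, and we call $A$ \emph{closed} if $2a\in A\cup\{0\}$ for every $a\in A$.

\bigskip

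UMS sets were introduced by Fonollosa \cite{Fon1,Fon2}. Each one expresses the permanent of an $n\times n$ matrix as a single coefficient of a Fourier transform of length $|G|$, with Glynn's formula corresponding to $C_2^{n-1}$. It is therefore natural to ask how small $G$ can be. Fonollosa showed that the least modulus for which $\{1,2,\ldots,2^{n-1}\}$ is a UMS set of size $n\geq 2$ is $2^n-2^{\lfloor\log_2n\rfloor}$. The following conjectures concern an arbitrary group $G$ containing a UMS set of size $n\geq 2$. The first is \cite[Conjecture 1]{Fon1}, and the others are due to Genkin \cite[Conjectures 22--24]{Gen}.
\begin{itemize}
\item[(C1)] If $G$ is cyclic, then $|G|\geq 2^n-2^{\lfloor\log_2n\rfloor}$.
\item[(C2)] The same bound holds if the Sylow $2$-subgroup of $G$ is cyclic.
\item[(C3)] If $|G|$ is odd, then $|G|\geq 2^n-1$.
\item[(C4)] If $G\not\cong C_2^{n-1}$, then $|G|\geq 3\cdot 2^{n-2}$.
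\end{itemize}
Computer searches have confirmed all four for $n\leq 7$ \cite{Fon1,Gen}, and Sitjar has extended this to $n\leq 9$ for (C1). For general $n$, the basic result is due to Inal; see \cite[Theorem 3]{Gen}.

\begin{theirtheorem}\label{inal}
If $G$ contains a UMS set of size $n\geq 1$, then $|G|\geq 2^{n-1}$, with equality only if $G\cong C_2^{n-1}$.
\end{theirtheorem}

Several improvements are reported in \cite[Section 1]{Gen}, which is our source for these attributions. Asymptotically, the strongest is Hsieh's bound $|G|\geq \big(1+\frac{1}{16\sqrt{n-1}}\big)2^{n-1}$ for groups that are not elementary abelian $2$-groups. Gaining any constant factor over $2^{n-1}$ for groups with few involutions is described in \cite[Section 9]{Gen} as the main open problem. Our first result is (C4).

\begin{theorem}\label{thm-gap}
If $G$ contains a UMS set of size $n\geq 1$, then either $G\cong C_2^{n-1}$ or $|G|\geq 3\cdot 2^{n-2}$.
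\end{theorem}

Our second result describes UMS sets in groups of order up to, and a little beyond, $2^n$. Call $G$ \emph{$n$-admissible} if either $|G|=2^n$, or there are integers $\ell\geq 1$, $r\geq 0$ and $m_1,\ldots,m_r\geq 1$ with
\begin{equation}\label{adm}
\begin{gathered}
G\cong C_{2^\ell-1}\times C_{2^{m_1}}\times\ldots\times C_{2^{m_r}},\\
\ell+\sum_{i=1}^rm_i=n\quad\mbox{and}\quad\sum_{i=1}^r(2^{m_i}-m_i-1)<\ell.
\end{gathered}
\end{equation}
For the rest of the paper, we fix $\eps=1/200$.

\begin{theorem}\label{thm-main}
There are absolute constants $n_0$ and $e_0$ with the following property. Let $A\subseteq G$ be a UMS set of size $n$ with $|G|\leq (1+\eps)2^n$. Suppose that
\begin{itemize}
\item[1.] $n\geq n_0$ and the Sylow $2$-subgroup of $G$ is cyclic (possibly trivial), or
\item[2.] $\exp(G)\geq e_0$.
\end{itemize}
Then some translate of $A$ is closed, and $G$ is $n$-admissible.
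\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq n_0$, and let $G$ have a cyclic Sylow $2$-subgroup and order at most $(1+\eps)2^n$. Then $G$ contains a UMS set of size $n$ if and only if $G$ is cyclic and
$$|G|=2^n\quad\mbox{or}\quad |G|=2^n-2^m\ \mbox{ for some $m\in[0,\lfloor\log_2n\rfloor]$}.$$
In the latter case, if $m\neq 1$, then every such set is a translate of $\{x,2x,\ldots,2^{n-1}x\}$ for some generator $x$ of $G$.
\end{corollary}

In particular, (C1), (C2) and (C3) hold for $n\geq n_0$. For large $n$, the corollary also answers Fonollosa's question on uniqueness of the extremal set \cite[Section 8, Problem 2]{Fon1}. For groups of large exponent, Theorem \ref{thm-main} and the examples below answer Genkin's question of which groups of order at most $2^n-2^{\lfloor\log_2n\rfloor}$ occur \cite[Section 9]{Gen}. We have not computed $n_0$, and we do not settle (C1)--(C3) for $n<n_0$.

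The examples show that every $n$-admissible group does contain a UMS set of size $n$. They use two operations on multisets over $A$, which were applied to the powers of two in \cite{Fon1} and \cite[Proposition 14]{Gen}. When $x,2x\in A$, a \emph{carry} replaces two terms $x$ by one term $2x$, and a \emph{split} does the reverse. Neither changes the sum.

\subsection*{Example A} Let $G=\la u\ra\oplus\la v_1\ra\oplus\ldots\oplus\la v_r\ra$ be as in \eqref{adm}, and let $A=C\cup T$, where
$$C=\{2^ju:\;0\leq j<\ell\}\quad\mbox{and}\quad T=\{2^j(u+v_i):\;i\in[1,r],\ 0\leq j<m_i\}.$$
Then $|A|=n$, and $2a\in A$ for all $a\in A$. Carries reduce any $n$-term multiset with the same sum as $A$ to a subset $X\subseteq A$. Projecting to each $\la v_i\ra$ gives $T\subseteq X$. Hence $X\cap C$ has sum zero, so $X=A$ or $X=T$. In the first case no carry was made. In the second, the multiset arises from $T$ by $\ell$ splits. This is impossible, since the term $2^j(u+v_i)$ allows only $2^j-1$ successive splits, for a total of $\sum_i(2^{m_i}-m_i-1)<\ell$. Thus $A$ is a UMS set. The case $G=C_3\times C_2^{n-2}$ shows that Theorem \ref{thm-gap} is sharp, as was known \cite{Gen}.

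\subsection*{Example B} Let $G=\la v_1\ra\oplus\ldots\oplus\la v_r\ra$ have order $2^n$, and let $A$ consist of the $n$ nonzero elements of the form $2^jv_i$. By making carries and deleting pairs of equal terms of order $2$, we can reduce any multiset over $A$ to a subset with the same sum. Each step removes terms, and the subset sums of $A$ are distinct. Thus $A$ is a UMS set.

\medskip

The proofs treat all the sumsets $mA$ together as one graded monoid, in which the subset sums of $A$ form a cube of size $2^n$. Bollob\'as's set-pair inequality limits how much this cube can overlap its translates, and a counting argument then gives Theorem \ref{thm-gap}. When $G$ is small, some translates must nevertheless overlap substantially, and the same inequality converts these overlaps into short additive relations. We show that a positive proportion of the doubles $2a$ then lie in one translate of $A$, and from this we deduce Theorem \ref{thm-main}.

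\section{Prerequisites}

We need two classical results on set systems, due to Bollob\'as \cite{Bol} and to Erd\H{o}s and Rado \cite{ER}. A skew version of the first was used by Bedert \cite{Bed} for a different problem on unique sums.

\begin{theirtheorem}[Set-Pair Inequality]\label{bollobas}
Let $(P_i,Q_i)$, for $i\in I$, be finitely many pairs of finite sets such that $P_i\cap Q_j=\emptyset$ if and only if $i=j$. Then $\sum_{i\in I}\binom{|P_i|+|Q_i|}{|P_i|}^{-1}\leq 1$.
\end{theirtheorem}

\begin{theirtheorem}[Sunflower Lemma]\label{sunflower}
Given $k$ and $t$, every sufficiently large family of distinct sets of size at most $t$ contains $k$ sets whose pairwise intersections are all equal.
\end{theirtheorem}

The next lemma is \cite[Lemma 9]{Gen}, where an iterated form is also credited to Sun16z. We include the short proof.

\begin{lemma}\label{lem-quotient}
Let $a,b$ be twins in a UMS set $A\subseteq G$ of size $n$. Then the image of $A$ in $G/\la a-b\ra$ is a UMS set of size $n-1$. In particular, distinct pairs of twins have distinct differences.
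\end{lemma}

\begin{proof}
Let $s$ be the sum of $A$. Consider an $(n-1)$-term multiset $X$ over $A\setminus\{b\}$ whose sum is congruent to $s-b$ modulo $\la a-b\ra$. Its sum is $s-b$ or $s-a$. In the first case, appending $b$ shows that $X=A\setminus\{b\}$. In the second, appending $a$ gives an $n$-term multiset with sum $s$ that omits $b$, which is impossible. This also shows that the elements of $A\setminus\{b\}$ remain distinct in the quotient.
\end{proof}

We attach the following notation to a UMS set $A=\{a_1,\ldots,a_n\}\subseteq G$. The \emph{degree} of an element of $G\times\Z$ is its last coordinate. Put $g_i=(a_i,1)$, put $g_S=\sum_{i\in S}g_i$ for $S\subseteq[1,n]$, and let $\sigma=g_{[1,n]}$. Define
\begin{align*}
M&=\bigcup_{m\geq 0}\big(mA\times\{m\}\big), & L&=\{g_S:\;S\subseteq[1,n]\},\\
J&=M\setminus L, & W&=\{2g_i:\;i\in[1,n]\}.
\end{align*}
Thus $M$ is the monoid generated by the $g_i$, and $\sigma-L=L$. The \emph{measure} of a finite set $X\subseteq G\times\Z$ is $\mu(X)=|X|/2^n$. The last part of the next lemma is the usual count of an Ap\'ery set.

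\begin{lemma}\label{lem-monoid}
Let $A\subseteq G$ be a UMS set of size $n$.
\begin{itemize}
\item[1.] Up to order, $g_S$ has only one expression as a sum of the $g_i$, repetitions being allowed. Hence $\mu(L)=1$ and $J=M+W$.
\item[2.] If $y\in J$, then $\sigma-y\notin M$.
\item[3.] Suppose $\la A-A\ra=G$. If $z\in M$ has degree $d\geq 1$, then $|M\setminus(M+z)|=d|G|$. In particular,
\begin{equation}\label{flux}
|J\setminus(M+w)|=2|G|-2^n\quad\mbox{for every $w\in W$}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The UMS property says that $\sigma$ has only one expression. A second expression for $g_S$ would give one for $\sigma$ on adding the $g_i$ with $i\notin S$. This proves Item 1. If $y\in J$ and $\sigma-y\in M$, then $\sigma\in M+W=J$, which is false. This proves Item 2.

For Item 3, we have $mA=G$ for all large $m$. Thus each of the $d|G|$ cosets of $\Z z$ in $G\times\Z$ meets $M$ in a set of the form $\{y,y+z,y+2z,\ldots\}$, and exactly one of its elements lies outside $M+z$. Finally, \eqref{flux} follows since $M+w\subseteq J$.
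\end{proof}

Let $P,Q\subseteq[1,n]$ be disjoint. The pair $(P,Q)$ has \emph{support} $P\cup Q$ and \emph{length} $|P|+|Q|$, and it \emph{applies to} a set $S$ if $Q\subseteq S$ and $P\cap S=\emptyset$. It is a \emph{representation} of $z\in G\times\Z$ if $z=g_P-g_Q$. Note that $g_S+z\in L$ if and only if some representation of $z$ applies to $S$. Put
$$\omega(z)=\mu\big(\{x\in L:\;x+z\in L\}\big)\quad\mbox{and}\quad\gamma_t=2^{-t}\binom{t}{\lfloor t/2\rfloor}.$$
The sequence $\gamma_t$ is nonincreasing and tends to $0$, with $\gamma_1=\frac12$, $\gamma_6=\frac5{16}$ and $\gamma_{11}<0.23$.

\begin{lemma}\label{lem-overlap}
Let $A\subseteq G$ be a UMS set and let $z\in G\times\Z$.
\begin{itemize}
\item[1.] Distinct representations $(P,Q)$ and $(P',Q')$ of $z$ satisfy $P\cap Q'\neq\emptyset$.
\item[2.] Given pairs of subsets of a finite set $V$ as in Theorem \ref{bollobas}, all of length at least $t$, the proportion of sets $S\subseteq V$ to which some pair applies is at most $\gamma_t$.
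\item[3.] If $E\subseteq L$, $E+z\subseteq L$ and $\mu(E)>\gamma_t$, then some representation of $z$ of length less than $t$ applies to some $S$ with $g_S\in E$. In particular, $\omega(z)\leq\frac12$ if $z\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g_P+g_{Q'}=g_{P'}+g_Q$. If $P\cap Q'=\emptyset$, then the two sides have the same terms by Lemma \ref{lem-monoid}.1, and so $(P,Q)=(P',Q')$. This proves Item 1. A pair $(P,Q)$ of length $s\geq t$ applies to a proportion $2^{-s}\leq\gamma_t\binom{s}{|P|}^{-1}$ of all sets, so Item 2 follows from Theorem \ref{bollobas}. Item 3 follows from the first two.
\end{proof}

\section{The Second Smallest Order}

In the absence of twins, the bound $\omega(z)\leq\frac12$ can be improved.

\begin{lemma}\label{lem-1132}
If the UMS set $A$ has no twins and $z\neq 0$ has degree $0$, then $\omega(z)\leq\frac{11}{32}$.
\end{lemma}

\begin{proof}
We use induction on $n=|A|$. Every representation $(P,Q)$ of $z$ has $|P|=|Q|\geq 1$. If none has length $2$ or $4$, as is the case for $n\leq 1$, then $\omega(z)\leq\gamma_6<\frac{11}{32}$.

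Suppose $z=g_p-g_q$. By Lemma \ref{lem-overlap}.1, any other representation $(P',Q')$ has $q\in P'$ and $p\in Q'$. Then $(P'\setminus\{q\},Q'\setminus\{p\})$ represents $2g_p-2g_q\neq 0$ with respect to the UMS set $A\setminus\{a_p,a_q\}$. By induction, $\omega(z)\leq\frac14+\frac14\cdot\frac{11}{32}<\frac{11}{32}$.

We may now assume that there is no representation of length $2$, but that there is one, say $(P,Q)$, of length $4$. The only other representation that could be supported in $P\cup Q$ is $(Q,P)$, since exchanging just one element of $P$ with one of $Q$ would produce twins. Divide the sets $S\subseteq[1,n]$ into $16$ classes according to their trace $X=S\cap(P\cup Q)$.

Fix $X\neq P,Q$, and consider the representations that apply to some set with trace $X$. None is supported in $P\cup Q$. If $(P',Q')$ and $(P'',Q'')$ are two of them, then the nonempty set $P'\cap Q''$ lies outside $P\cup Q$. We may therefore use Lemma \ref{lem-overlap}.2, with $t=1$, on their restrictions to $[1,n]\setminus(P\cup Q)$. It follows that $g_S+z\in L$ for at most half of the sets $S$ with trace $X$.

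By Lemma \ref{lem-overlap}.1, a representation other than $(P,Q)$ can apply only if the trace meets $P$ and does not contain $Q$. There are $9$ such traces. If $(Q,P)$ is not a representation, then the previous paragraph is also valid for $X=P$, and we obtain $\omega(z)\leq\frac1{16}(1+\frac92)=\frac{11}{32}$. If $(Q,P)$ is a representation, then any third representation requires $|X\cap P|=|X\cap Q|=1$, and we obtain $\omega(z)\leq\frac1{16}(2+\frac42)=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
We use induction on $n$, the case $n=1$ being clear. Let $A\subseteq G$ be a UMS set of size $n\geq 2$, and suppose $|G|<3\cdot 2^{n-2}$. The subgroup $\la A-A\ra$ contains a translate of $A$, so it equals $G$ by Theorem \ref{inal}. If $A$ has twins, then Lemma \ref{lem-quotient} and the induction hypothesis give $|G|=2^{n-1}$, whence $G\cong C_2^{n-1}$ by Theorem \ref{inal}. Assume therefore that $A$ has no twins, so that $|W|=n$. We will reach a contradiction.

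For $y\in J$, let
$$b(y)=|\{w\in W:\;y-w\in L\}|\quad\mbox{and}\quad e(y)=|\{w\in W:\;y-w\notin M\}|.$$
Then $b(y)+e(y)\leq n$. Since $L+W\subseteq J$, equation \eqref{flux} and Lemma \ref{lem-1132} give
\begin{align}
\sum_{y\in J}e(y)&=n(2|G|-2^n),\label{sum1}\\
\sum_{y\in J}b(y)(b(y)-1)&=2^n\sum_{w\neq w'}\omega(w-w')\leq\tfrac{22}{64}\,n(n-1)2^n,\label{sum2}
\end{align}
where $(w,w')$ runs over ordered pairs from $W$.

Let $z=w-w'\neq 0$. At least $\frac{21}{32}2^n$ elements $x\in L$ have $x+z\notin L$. For each of them, either $x+z\notin M$, or else $x+z\in J$ and then $(\sigma-x)-z\notin M$ by Lemma \ref{lem-monoid}.2. Pairing $(w,w')$ with $(w',w)$, we find that
\begin{equation}\label{sum3}
\sum_{y\in J}b(y)e(y)=\sum_{w\neq w'}|\{x\in L:\;x+w-w'\notin M\}|\geq\tfrac{21}{64}\,n(n-1)2^n.
\end{equation}

For integers $b,e\geq 0$ with $b+e\leq n$, we have
\begin{equation}\label{point}
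(n+1)^2e-(3n+1)be+(n-1)b(b-1)\geq 0.
\end{equation}
Indeed, the left side is linear in $e$, is nonnegative at $e=0$, and equals $n(n+1-2b)^2$ at $e=n-b$. At each of the $n$ points $y\in W$, we have $b(y)=1$ and $e(y)=n-1$, so the left side equals $n(n-1)^2$. Summing \eqref{point} over $y\in J$ and using \eqref{sum1}--\eqref{sum3} yields
\begin{equation}\label{final}
2|G|-2^n\geq\frac{(n-1)(41n+43)2^{n-6}+n(n-1)^2}{(n+1)^2}.
\end{equation}
By assumption, the left side of \eqref{final} is at most $2^{n-1}-2$. For $n\geq 8$, the right side exceeds $2^{n-1}$, because
$$(n-1)(41n+43)-32(n+1)^2=9n^2-62n-75>0.$$
For $n=2,3,4,5,6,7$, the right side is at least $1,3,7,16,32,65$, respectively, which again exceeds $2^{n-1}-2$. This is the required contradiction.
\end{proof}

\section{Closed Sets}

Let $A\subseteq G$ be a UMS set of size $n$ with $|G|\leq(1+\eps)2^n$. If $\la A-A\ra$ is a proper subgroup, then Theorem \ref{thm-gap} shows that it is isomorphic to $C_2^{n-1}$, and so it has index $2$. In that case, any two elements of $A$ are twins and $\exp(G)\leq 4$. Consequently, $\la A-A\ra=G$ when $\exp(G)>4$, and also under the following hypothesis, which we treat first.
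\begin{itemize}
\item[(H)] $A\subseteq G$ is a UMS set of size $n\geq 3$ with at most one pair of twins, and $|G|\leq(1+\eps)2^n$.
\end{itemize}
Call a $3$-element subset of $W$ \emph{aligned} if it is contained in a translate of $\{g_1,\ldots,g_n\}$.

\begin{lemma}\label{lem-aligned}
There is an absolute constant $K$ such that, under {\rm(H)}, every $K$-element subset of $W$ contains an aligned triple.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(G,A)$ satisfying (H), with subsets $W'\subseteq W$ that contain no aligned triple and have $|W'|\to\infty$. All objects below depend on the position in this sequence, and we pass to subsequences when convenient. The words \emph{fixed} and \emph{bounded}, and the symbol $o(1)$, refer to this sequence. By \emph{many} we mean a number tending to infinity, and by \emph{almost all} we mean all outside a set of measure $o(1)$.

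\subsection*{Step A} Let $z_i$, for $i\in I$, be many distinct elements, either all from $W$ or all from $\{-g_1,\ldots,-g_n\}$. Let $E_i\subseteq L$ satisfy $\mu(E_i)\geq\eta$, with $\eta>0$ fixed. Then there is some $c\in G\times\Z$ such that
$$z_i=c+g_{P_i}-g_{Q_i}\quad\mbox{for many $i\in I$},$$
where the pairs $(P_i,Q_i)$ have bounded length and pairwise disjoint supports, and $(P_i,Q_i)$ applies to some $S$ with $g_S\in E_i$.

\smallskip

Let $D=\lceil 8/\eta\rceil$ and $R=M\setminus(M+2Dg_1)$. Then $\mu(R)\leq 4D$ by Lemma \ref{lem-monoid}.3. Given $z\in M$ of degree $1$ or $2$, let $F=\{x\in L:\;x+z\notin R\}$. The elements $x+z-2jg_1$, for $x\in F$ and $j\in[1,D]$, lie in $M$. They are distinct and lie outside $M+z$, because $L$ is disjoint from $M+2g_1$. Thus $D|F|\leq 2|G|$, and so $\mu(F)\leq\eta/2$.

Put $X_i=E_i+z_i$ in the first case, and $X_i=(\sigma-E_i)-z_i$ in the second. We have just shown that $\mu(X_i\cap R)\geq\eta/2$. Let $\eta'=\eta^2/(32D)$. The Cauchy--Schwarz inequality gives
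$$\sum_{i,j\in I}\mu\big((E_i+z_i)\cap(E_j+z_j)\big)=\sum_{i,j\in I}\mu(X_i\cap X_j)\geq\frac{(|I|\eta/2)^2}{4D}=2\eta'|I|^2.$$
Each summand is at most $1$. Hence there is some $j$ for which at least $\eta'|I|$ values of $i$ give a summand of at least $\eta'$. Fix $t$ with $\gamma_t<\eta'$. For each such $i$, Lemma \ref{lem-overlap}.3 provides a representation of $z_i-z_j$ of length less than $t$ that applies to some $S$ with $g_S\in E_i$.

These representations are distinct. Encode $(P,Q)$ as the set $(P\times\{+\})\cup(Q\times\{-\})$, apply Theorem \ref{sunflower}, and move the common intersection into $c$ together with $z_j$. This leaves many pairs, and each index lies in the support of at most two of them. We can therefore choose many with pairwise disjoint supports. Deleting elements from a pair does not stop it from applying to a set, so Step A follows.

\bigskip

Call $c\in G\times\Z$ a \emph{center} if there are many distinct $w_i\in W'$ with
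\begin{equation}\label{center}
w_i=c+g_{P_i}-g_{Q_i},
\end{equation}
where the pairs $(P_i,Q_i)$ have bounded length and pairwise disjoint supports. Step A, with every $E_i=L$, shows that a center exists.

Call $c$ \emph{absorbable} if there are many pairwise disjoint sets $F_i\subseteq[1,n]$ of bounded size with $c+g_{F_i}\in J$. Here the empty set may be repeated. Every center is absorbable, since $c+g_{P_i}=w_i+g_{Q_i}\in J$.

\subsection*{Step B} If $c$ is absorbable, then $x+c\in J$ and $x-c\notin M$ for almost all $x\in L$. Moreover, a sum of two absorbable elements is absorbable.

\smallskip

A uniformly random $S\subseteq[1,n]$ contains some $F_i$ with probability $1-o(1)$, and then $g_S+c\in J+M=J$. Also, $(\sigma-x)+c\in J$ implies $x-c\notin M$, by Lemma \ref{lem-monoid}.2. Finally, let $F_i$ and $F'_j$ be the sets belonging to absorbable elements $c$ and $c'$. Each member of either family meets boundedly many members of the other. We can thus choose greedily many pairwise disjoint sets of the form $F_i\cup F'_j$ with $F_i\cap F'_j=\emptyset$. These show that $c+c'$ is absorbable.

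\subsection*{Step C} There is a center for which every $Q_i$ in \eqref{center} is empty.

\smallskip

Suppose that this fails along every subsequence, and let $c$ be a center. After discarding at most half of the indices, we may choose $q_i\in Q_i$ for every $i$. Apply Step A to $z_i=-g_{q_i}$ and
$$E_i=\{g_S:\;P_i\subseteq S,\ Q_i\cap S=\emptyset\}.$$
We obtain an element $d$ such that $-g_{q_i}=-d+g_{P'_i}-g_{Q'_i}$ for many $i$. The choice of $E_i$ ensures that $P'_i\cap P_i=\emptyset$ and $Q'_i\cap Q_i=\emptyset$. Each index lies in at most two of the sets $P_i\cup Q_i\cup P'_i\cup Q'_i$, so we may keep many $i$ for which these sets are pairwise disjoint. Now
$$d+g_{Q'_i\cup\{q_i\}}=2g_{q_i}+g_{P'_i}\in J,$$
so $d$ is absorbable. Furthermore,
$$w_i=(c-d)+g_{P_i\cup P'_i}-g_{(Q_i\setminus\{q_i\})\cup Q'_i}.$$
Canceling the indices common to the last two terms shows that $c-d$ is a center.

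Start from a center $c_0$ whose pairs have length at most $t_0$, and fix $m>2(t_0+2)$. Repeating the construction gives centers $c_0,c_1,\ldots,c_m$ with every $c_{j-1}-c_j$ absorbable. By Step B, $c_i-c_j$ is absorbable whenever $i<j$. Step B then has the following consequences. Any two of the sets $L+c_1,\ldots,L+c_m$ meet in measure $o(1)$, and almost all of each lies in $M$ but outside $M+c_0$. Hence
$$\mu\big(M\setminus(M+c_0)\big)\geq m-o(1).$$
On the other hand, any one of the equations \eqref{center} for $c_0$ shows that $M+c_0\supseteq M+w_i+g_{Q_i}$. By Lemma \ref{lem-monoid}.3, the measure above is therefore at most $(t_0+2)(1+\eps)$. This contradiction proves Step C.

\bigskip

We now have many distinct elements $w_i=c+g_{P_i}\in W'$, with the $P_i$ pairwise disjoint. Comparing degrees shows that the $P_i$ all have the same size. This size is not $0$, as the $w_i$ are distinct, and it is not $1$, as $W'$ has no aligned triple. By (H), some $P_i$ contains distinct indices $p,q$ with $2g_p\neq 2g_q$. Let $L'=\{g_S:\;p,q\notin S\}$ and
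$$Y=L'+\{0,\,g_p,\,g_q,\,2g_p,\,2g_q\}.$$
The first three translates of $L'$ are disjoint subsets of $L$. The last two lie in $J$, and they share at most $\frac12|L'|$ elements by Lemma \ref{lem-overlap}.3 applied to $A\setminus\{a_p,a_q\}$. Thus $\mu(Y)\geq\frac34+\frac38=\frac98$.

No element of $Y$ lies in $M+g_p+g_q$. For the first three translates, this is immediate from Lemma \ref{lem-monoid}.1. If $x\in L'$ and $x+2g_p\in M+g_p+g_q$, then $x+g_p\in M+g_q$, contrary to the same lemma. The last translate is handled symmetrically. It follows that $Y+c$ is disjoint from $M+c+g_{P_i}=M+w_i$. By Step B, almost all of $L'+c$ lies in $J$, and hence so does almost all of $Y+c$. Now \eqref{flux} gives
$$\tfrac98-o(1)\leq\mu\big(J\setminus(M+w_i)\big)\leq 1+2\eps,$$
a contradiction.
\end{proof}

\begin{proposition}\label{prop-closed}
There is an absolute constant $n_0\geq 4$ such that, if {\rm(H)} holds and $n\geq n_0$, then some translate of $A$ is closed.
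\end{proposition}

\begin{proof}
We assume $n$ is large, and $o(1)$ now refers to $n\to\infty$. We have $|W|\geq n-1$. By Lemma \ref{lem-aligned} and double counting, a proportion at least $\binom K3^{-1}$ of the triples from $W$ are aligned. Some pair $\{w,w'\}$ therefore lies in at least $(n-3)\binom K3^{-1}$ aligned triples.

A translate $c+\{g_1,\ldots,g_n\}$ containing $w$ and $w'$ gives a representation $w-w'=g_p-g_q$ with $c=w-g_p$. By Lemma \ref{lem-overlap}.1, there are at most two representations of length $2$. Hence there is some $c$ of degree $1$ for which
$$B=\{p\in[1,n]:\;g_p+c\in W\}$$
satisfies $|B|\geq\kappa n$, where $\kappa>0$ is an absolute constant. Translating $A$ by $a$ corresponds to the automorphism $(x,m)\mapsto(x+ma,m)$ of $G\times\Z$, so we may assume $c=(0,1)$. We will show that $A$ is then closed. The definition of $B$ gives
\begin{equation}\label{absorb}
g_S+jc\in J\quad\mbox{whenever}\quad 1\leq j\leq|S\cap B|.
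\end{equation}

Call $S\subseteq[1,n]$ \emph{typical} if
$$\big||S|-n/2\big|\leq\kappa n/10,\qquad|S\cap B|\geq\kappa n/3\qquad\mbox{and}\qquad|B\setminus S|\geq\kappa n/3.$$
By Chebyshev's inequality, a proportion $1-o(1)$ of all sets are typical. Every multiple $jc$ below has $|j|\leq\kappa n/5+2$, as is seen by comparing degrees. The upper bound on $j$ in \eqref{absorb} will therefore hold for any typical set, for its complement, and for any set obtained from it by deleting at most five elements.

Write $a_S=\sum_{i\in S}a_i$. If $S$ and $S'$ are typical with $a_S=a_{S'}$ and $j=|S|-|S'|\geq 0$, then $g_S=g_{S'}+jc$. Thus $j=0$ by \eqref{absorb}, and so $S=S'$. The sums of typical sets are therefore distinct, and they cover all but at most $(\eps+o(1))2^n$ elements of $G$. This has the following consequence.
\begin{itemize}
\item[($*$)] Given $a\in G$, for a proportion at least $1-\eps-o(1)$ of all sets $S$, the set $S$ is typical and $a_S+a=a_{S'}$ for a unique typical $S'$. The map $S\mapsto S'$ is injective.
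\end{itemize}

Fix $i$ with $2a_i\neq 0$. We must show that $2a_i\in A$. Apply ($*$) with $a=2a_i$, and write
$$g_S+2g_i=g_{S'}+\delta(S)c.$$
Then $\delta(S)\geq 1$, since otherwise \eqref{absorb} would give $g_{S'}\in M+2g_i$. Consider the elements $g_{S'}+jc$ with $0\leq j<\delta(S)$. They lie in $M$, and they are distinct for distinct $(S,j)$. Moreover, \eqref{absorb} gives $(\sigma-g_S)+(\delta(S)-j)c\in J$, so Lemma \ref{lem-monoid}.2 yields
$$g_{S'}+jc-2g_i=g_S-(\delta(S)-j)c\notin M.$$
All these elements thus lie in $M\setminus(M+2g_i)$, whence $\sum_S\delta(S)\leq 2|G|$.

Let $\rho_k$ be the proportion of all sets $S$ for which $\delta(S)$ is defined and equals $k$. Then
$$3(1-\eps)-2\rho_1-\rho_2-o(1)\leq 2^{-n}\sum_S\delta(S)\leq 2+2\eps.$$
Since $2g_i\neq 2c$, Lemma \ref{lem-overlap}.3 gives $\rho_2\leq\omega(2g_i-2c)\leq\frac12$. Therefore
$$\omega(2g_i-c)\geq\rho_1\geq\tfrac14-\tfrac52\eps-o(1)>0.23>\gamma_{11}.$$
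By the same lemma, $2g_i-c$ has a representation $(P,Q)$ of length less than $11$. Comparing degrees gives $|P|=|Q|+1$, and so $|P|\leq 5$.

Suppose there is some $q\in Q$. The sets $S$ with $P\subseteq S$ and $q\notin S$ form a proportion at least $2^{-6}>\eps$ of all sets. By ($*$) with $a=-a_q$, one of them is typical and satisfies $g_S-g_q=g_{S'}-jc$ for some typical $S'$ and some integer $j$. If $j\leq 0$, then \eqref{absorb} gives $g_S\in M+g_q$, contrary to Lemma \ref{lem-monoid}.1. If $j\geq 1$, then $g_P+c=2g_i+g_Q$ and \eqref{absorb} give
$$g_{S'}=\big(g_{S\setminus P}+(j-1)c\big)+2g_i+g_{Q\setminus\{q\}}\in J,$$
which is also impossible. Hence $Q=\emptyset$ and $|P|=1$, so that $2a_i\in A$.
\end{proof}

It remains to identify the groups generated by closed UMS sets, and to allow more twins. By a \emph{cycle} in $A$ we mean a subset $\{x,2x,\ldots,2^{\ell-1}x\}$ of size $\ell\geq 1$ with $2^\ell x=x$. A cycle has sum zero, and distinct cycles are disjoint.

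\begin{lemma}\label{lem-groups}
If $G$ is generated by a closed UMS set $A$ of size $n\geq 1$, then $G$ is $n$-admissible.
\end{lemma}

\begin{proof}
There is at most one cycle in $A$. Indeed, given two cycles $C$ and $C'$, we could delete $C$ and make $|C|$ splits within $C'$, contrary to the UMS property. Let $C$ be the cycle, or let $C=\emptyset$ if there is none. Put $\ell=|C|$, $T=A\setminus C$ and $H=G/\la C\ra$. For $j\geq 0$, let
$$T_j=T\cap\{2^jx:\;x\in T\}.$$
Since $0\notin T$ and doubling maps $C\cup\{0\}$ into itself, we have $T_{j+1}\subseteq T_j$, and the image of $T_j$ generates $\{2^jh:\;h\in H\}$. The double of an element of $T_j$ lies in $T_j\cup C\cup\{0\}$. As $T$ contains no cycle, we can list $T_j$ so that the double of each element either occurs earlier or vanishes in $H$. Consequently,
\begin{equation}\label{divides}
|\{2^jh:\;h\in H\}|\quad\mbox{divides}\quad 2^{|T_j|}.
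\end{equation}

If $C=\emptyset$, then $|G|$ divides $2^n$. By Theorem \ref{inal}, either $|G|=2^n$ or $G\cong C_2^{n-1}$, and both are $n$-admissible.

Suppose $\ell\geq 1$. The group $\la C\ra$ is cyclic of order dividing $2^\ell-1$, and $|H|$ divides $2^{n-\ell}$. Since $|G|\geq 2^{n-1}$, equality holds in both. Thus $G\cong C_{2^\ell-1}\times H$, where $H\cong C_{2^{m_1}}\times\ldots\times C_{2^{m_r}}$ with $\sum_im_i=n-\ell$.

An element of $T_j$ allows $2^j-1$ successive splits within $T$. So $T$ allows $\sum_{j\geq 1}2^{j-1}|T_j|$ splits in all. This number is less than $\ell$, since otherwise we could delete $C$ and make $\ell$ splits. By \eqref{divides}, we have $|T_j|\geq\sum_i\max\{m_i-j,0\}$. Hence
$$\ell>\sum_{i=1}^r\sum_{j=1}^{m_i}2^{j-1}(m_i-j)=\sum_{i=1}^r(2^{m_i}-m_i-1),$$
which gives \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $n_0$ from Proposition \ref{prop-closed}, and let $e_0=\max\{2^{n_0+1},1681\}$. Under Item 1, the group $G$ has at most one involution, so (H) holds by Lemma \ref{lem-quotient}. Under either item we thus have $\la A-A\ra=G$, and by Lemma \ref{lem-groups} it suffices to find a closed translate of $A$. Proposition \ref{prop-closed} does this under Item 1. It also does so under Item 2 if there is at most one pair of twins, since $2^{n+1}>|G|\geq e_0$.

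For the remaining case of Item 2, we use induction on $n$. By Lemma \ref{lem-quotient}, at least two distinct involutions occur as differences of twins. If $z$ is an involution with $\exp(G/\la z\ra)<\exp(G)$, then $\la z\ra=\{\frac12\exp(G)x:\;x\in G\}$, so there is at most one such $z$. We can therefore choose twins $a,b$ so that $z=a-b$ satisfies $\exp(G/\la z\ra)=\exp(G)$. Let $\phi:G\to G/\la z\ra$ be the quotient map. By Lemma \ref{lem-quotient} and induction, we may translate $A$ so that $\phi(A)$ is closed. We will show that $A$ or $A+z$ is closed.

Call an equation \emph{forbidden} if it equates a sum of $k$ distinct elements of $A$ with a sum of $k$ elements of $A$ containing a repetition. No forbidden equation can hold, by Lemma \ref{lem-monoid}.1.

Since $\phi(A)$ generates a group of exponent greater than $1680=16\cdot 3\cdot 5\cdot 7$, there is some $y\in A$ with $1680\,\phi(y)\neq 0$. Then
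\begin{equation}\label{chain}
\phi(2^jy),\ \mbox{ for $j\in[0,4]$, are distinct nonzero elements of $\phi(A)$}.
\end{equation}
As $\phi(A)$ is a UMS set and $0+\phi(2y)=\phi(y)+\phi(y)$, we have $0\notin\phi(A)$. In particular, $2a\notin\{a,b\}$.

Call $x\in A$ \emph{ordinary} if
$$2x=\pi(x)+\chi(x)z\quad\mbox{with $\pi(x)\in A\setminus\{a,b\}$ and $\chi(x)\in\{0,1\}$}.$$
Here $\pi(x)$ and $\chi(x)$ are unique by Lemma \ref{lem-quotient}. Every other $x\in A$ has $2x\in\{a,b,0,z\}$. By \eqref{chain}, the map $\pi$ takes at least three values.

\subsection*{Step A} The function $\chi$ is constant, and either $a$ is ordinary or $2a=0$.

\smallskip

Note that $a+b=2a+z$. If $a$ is ordinary, then an ordinary $x$ with $\chi(x)\neq\chi(a)$ would give the forbidden equation $a+b+\pi(x)=\pi(a)+x+x$.

If $a$ is not ordinary, then $a+b\in\{0,z\}$. For ordinary $x,x'$ with $\pi(x)\neq\pi(x')$, the equation $a+b+\pi(x)+\pi(x')=x+x+x'+x'$ is forbidden. Hence
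$$(\chi(x)+\chi(x'))z\neq a+b.$$
Among three ordinary elements with distinct values of $\pi$, two have the same value of $\chi$. Thus $a+b=z$, that is, $2a=0$. It follows that $\chi(x)=\chi(x')$ whenever $\pi(x)\neq\pi(x')$, and so $\chi$ is constant. This proves Step A.

\bigskip

Replacing $A$ by $A+z$ leaves $\{a,b\}$ and $\phi(A)$ unchanged and reverses the value of $\chi$. We may thus assume $\chi=0$, so that $2x\in A\cup\{0,z\}$ for all $x\in A$. We choose $y\in A$ satisfying \eqref{chain} again if necessary.

\subsection*{Step B} No $x\in A$ satisfies $2x=z$.

\smallskip

Suppose $2x=z$. If $2a=0$, then $a+b=x+x$, which is forbidden. By Step A, we therefore have $2a=p\in A\setminus\{a,b\}$, and then $a+b+p=(2p)+x+x$. This is forbidden if $2p\in A$, so $2p\in\{0,z\}$. The images of $a$, $b$ and $p$ under $\phi$ consequently have order dividing $4$. In view of \eqref{chain}, both $2y$ and $4y$ lie in $A\setminus\{a,b,p\}$. According as $2p=0$ or $2p=z$, we obtain the forbidden equation
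$$a+b+p+(2y)=x+x+y+y\quad\mbox{or}\quad a+b+p+(4y)=y+y+y+y.$$
This proves Step B. Hence $A$ is closed, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm-main} and Examples A and B, a UMS set of size $n$ exists exactly when $G$ is $n$-admissible. Here $r\leq 1$ in \eqref{adm}. Writing $m=n-\ell$, the group in \eqref{adm} is cyclic of order $2^n-2^m$, and the condition $2^m-m-1<\ell$ becomes $2^m\leq n$. This proves the first assertion.

For the second, translate $A$ to be closed and use the notation from the proof of Lemma \ref{lem-groups}. Since $|G|$ is not a power of $2$, there is a cycle $C$, and $|T|=m$. If $m=0$, then $A=C$ has the stated form. If $m\geq 2$, then $T_{m-1}\neq\emptyset$ by \eqref{divides}, so $T=\{x,2x,\ldots,2^{m-1}x\}$ for some $x$. Suppose $2^mx=0$. Then we could delete $C$, split $2x$ once if $\ell$ is odd, and append $2\lfloor\ell/2\rfloor$ copies of $2^{m-1}x$, contrary to the UMS property. Thus $2^mx\in C$, and $A=\{x,2x,\ldots,2^{n-1}x\}$. Since $A$ generates $G$, so does $x$.
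\end{proof}

We close by asking whether every group of order at most $2^n$ that contains a UMS set of size $n$ is $n$-admissible. A positive answer would give (C1)--(C3) for all $n$. As evidence, the $7$-admissible groups of order at most $125$ are precisely the ten groups found by exhaustive search in \cite[Theorem 16]{Gen}.

\end{document}
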